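\documentclass[12pt,a4paper]{amsart}
\usepackage[centering,text={15cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Negative Todd classes on Calabi--Yau manifolds}
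\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Todd classes are nonnegative against nef line bundles on all
Calabi--Yau manifolds of a given dimension. This settles a question of Cao and
Jiang that arose from Kawamata's effective non-vanishing conjecture. In every
dimension $n\ge 5$ there is a simply connected Calabi--Yau manifold on which
nonnegativity fails for each $\Td_{2i}$ with $4\le 2i<n$. Moreover, all but
$O(\log n)$ of the terms in the Riemann--Roch formula of a single polarization
can be negative. The approach is to put the normal fan of a thin tetrahedron
underneath a small reflexive polytope with a regular unimodular triangulation.
The same idea shows that twice the even part and twice the odd part of every
Ehrhart polynomial are Riemann--Roch polynomials on Calabi--Yau manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
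\tableofcontents

\section{Introduction}
For an ample line bundle $L$ on a Calabi--Yau manifold $X$ of dimension $n$, the
theorems of Riemann--Roch and Kodaira give
\begin{equation}\label{RR}\tag{RR}
h^0(X,kL)=\sum_{0\le 2i\le n}\frac{\Td_{2i}(X)\cdot L^{n-2i}}{(n-2i)!}\,k^{n-2i}
\qquad\hbox{for }k\ge 1.
\end{equation}
Up to dimension four, no term on the right is negative, and so $L$ has a section.
Indeed, $\Td_2=c_2/12$ pairs nonnegatively with $L^{n-2}$ by Yau and Miyaoka
\cite{Yau,Miyaoka}, and the degree of $\Td_n$ is $\chi(\shO_X)\ge0$. Kawamata
conjectured that $L$ has a section in every dimension \cite{Kawamata}, and the
most direct strategy is again to argue term by term. Cao and Jiang call a Todd
class $\Td_j(X)$ \emph{fakely effective} if $\Td_j(X)\cdot L^{n-j}\ge 0$ for all
nef $L$. They asked whether all Todd classes of Calabi--Yau and hyperk\"ahler
manifolds have this property \cite[Question~1.8]{CJ}. For hyperk\"ahler manifolds
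the answer is yes, by a theorem of Jiang \cite{Jiang}. We show that for
Calabi--Yau manifolds the pattern seen in low dimensions ends at the first
opportunity.

By a \emph{Calabi--Yau manifold} we mean a simply connected smooth projective
variety $X$ over $\CC$ with $\omega_X\cong\shO_X$ and $H^q(X,\shO_X)=0$ for
$0<q<\dim X$.

\begin{theorem}\label{main}
For every $n\ge 5$ there is a Calabi--Yau manifold $X$ of dimension $n$ with the
following property. For each $i$ with $4\le 2i<n$ there is an ample line bundle
$L$ on $X$ such that
$$\Td_{2i}(X)\cdot L^{n-2i}<0 .$$
\end{theorem}

The odd Todd classes vanish because $c_1=0$. Together with the classical facts
above, Theorem~\ref{main} therefore answers the question in every degree and
every dimension.

\begin{corollary}\label{cor-range}
Let $0\le 2i\le n$. The class $\Td_{2i}$ is fakely effective on all Calabi--Yau
manifolds of dimension $n$ if and only if $i\le 1$ or $2i=n$.
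\end{corollary}

Earlier evidence pointed the other way. Cao and Jiang proved that $\Td_4$ is
fakely effective for general Calabi--Yau complete intersections in products of
projective spaces \cite[Theorem~4.6]{CJ}, and the question was taken up again for
Wehler manifolds in \cite[\S6.2]{FLT}. Our manifolds are not far from these. They
are general anticanonical divisors in smooth toric varieties with nef
anticanonical class.

\begin{example}\label{ex-fivefold}
The fivefold $X$ in Theorem~\ref{main} has a globally generated line bundle $L$
with
$$\chi(X,kL)=\tfrac{64}{3}\,k^3-\tfrac{10}{3}\,k .$$
Since $\Td_4=(3c_2^2-c_4)/720$, this says that $(3c_2^2-c_4)\cdot L=-2400$. The
sign persists for all ample classes near $L$.
\end{example}

Kawamata's conjecture itself is not contradicted, since all line bundles that we
construct can be taken globally generated. What the theorem excludes is a proof
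by termwise positivity in \eqref{RR}, in any dimension $n\ge5$.

\subsection{Method of Proof}
Let $P$ be a smooth projective toric variety of dimension $n$ with $-K_P$ nef.
As in Batyrev's construction \cite{Batyrev}, a general anticanonical divisor $X$
in $P\times\PP^1$ is a Calabi--Yau manifold. A nef line bundle $L$ on $P$
corresponds to a lattice polytope $Q$, and $\chi(X,kL)$ is twice the even or the
odd part of the Ehrhart polynomial $E_Q(k)$, see \S\ref{sec-hypersurfaces}.

Ehrhart polynomials can have negative coefficients, as Reeve's tetrahedra show
\cite{Reeve}. Hibi, Higashitani, Tsuchiya and Yoshida made all coefficients
negative that are not forced to be positive \cite{HHTY}, and Castillo, Liu, Nill
and Paffenholz did the same with smooth polytopes \cite{CLNP}. These
constructions do not control the anticanonical class. The closest earlier example
known to us is a smooth reflexive polytope of dimension nine with a negative
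linear coefficient, also recorded in \cite{CLNP}. Inserted into
\S\ref{sec-hypersurfaces}, it already gives a failure of $\Td_8$ in dimension
nine, a consequence that we have not seen stated. It gives no information on
$\Td_4$ or $\Td_6$.

The difficulty is thus to make $-K_P$ nef while keeping $\dim P$ small. We allow
$Q$ to have smaller dimension than $P$. We take a tetrahedron of width one, whose
toric variety is far from Gorenstein, and build $P$ as a fibration over it. The
fan of $P$ comes from a reflexive polytope that is assembled one coordinate at a
time. A regular unimodular triangulation can be carried through these steps by
the chimney construction of \cite{DHZ,HPPS}, which we adapt in
\S\ref{sec-chimney}. In \S\ref{sec-tetrahedra} we find that $t$ additional
dimensions suffice for a tetrahedron with edges of length $2^{t+1}$, and $t=2$ is
enough for a negative coefficient. In that case the construction is a toric
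bundle over $\PP^1\times\PP^1$ whose fiber is glued from two ``tops'', a device
familiar from F-theory \cite{CF}.

\subsection{Many Negative Terms for One Polarization}
In Theorem~\ref{main}, the line bundle depends on $i$. Because the number of
additional dimensions is only logarithmic in the size of the tetrahedron, one
line bundle can serve for almost all $i$.

\begin{theorem}\label{thm-many}
For every $n\ge 8$ there are a Calabi--Yau manifold $X$ of dimension $n$ and an
ample line bundle $L$ on $X$ such that
$$\Td_{2i}(X)\cdot L^{n-2i}<0\qquad\hbox{whenever}\quad
\lceil\log_2 n\rceil+3\le 2i<n .$$
\end{theorem}

\subsection{Ehrhart Polynomials as Riemann--Roch Polynomials}
Without a bound on the dimension, the Calabi--Yau condition puts no restriction
on the polytope at all.

\begin{theorem}\label{thm-universal}
Let $Q$ be a lattice polytope. For every sufficiently large $n$ there are a
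Calabi--Yau manifold $X$ of dimension $n$ and a globally generated line bundle
$L$ on $X$ such that
$$\chi(X,kL)=E_Q(k)+(-1)^nE_Q(-k).$$
\end{theorem}

\begin{corollary}\label{cor-signs}
Let $\epsilon_1,\dots,\epsilon_m\in\{+,-\}$. For every sufficiently large $n$
there are a Calabi--Yau manifold $X$ of dimension $n$ and an ample line bundle
$L$ on $X$ such that $\Td_{n-j_a}(X)\cdot L^{j_a}$ is nonzero of sign
$\epsilon_a$ for $1\le a\le m$. Here $j_1<\dots<j_m$ are the $m$ smallest
positive integers congruent to $n$ modulo two.
\end{corollary}

\begin{conventions}
We work over $\CC$ and write line bundles additively. For toric geometry we use
\cite{CLS}. The letters $M$ and $N$ denote dual lattices. A lattice polytope
$Q\subset M_\RR$ has the \emph{support function}
$h_Q(v)=\max_{m\in Q}\langle m,v\rangle$ on $N_\RR$ and the \emph{Ehrhart
polynomial} $E_Q$, given by $E_Q(k)=\#(kQ\cap M)$ for integers $k\ge 0$.
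\end{conventions}

\section{Anticanonical Hypersurfaces}\label{sec-hypersurfaces}
We first reduce our statements to the existence of certain toric varieties.

\begin{definition}
A \emph{toric weak Fano manifold} is a smooth projective toric variety $P$ with
$-K_P$ nef. We say that $P$ \emph{carries} a lattice polytope $Q$ if there is a
nef line bundle $L$ on $P$ with $\chi(P,kL)=E_Q(k)$ for all $k\in\ZZ$.
\end{definition}

On a smooth projective toric variety, the anticanonical class is big, and every
nef line bundle is globally generated and has no higher cohomology
\cite[Theorems~6.3.12 and~9.2.3]{CLS}.

\begin{example}\label{ex-products}
The line $\PP^1$ carries a point and every segment $[0,\lambda]$ with $\lambda$ a
positive integer. If $P$ carries $Q$, then it carries every positive integral
dilate of $Q$. If moreover $P'$ carries $Q'$, then $P\times P'$ is a toric weak
Fano manifold that carries $Q\times Q'$, by the K\"unneth formula. In particular,
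$P\times\PP^1$ carries $Q$.
\end{example}

For a toric weak Fano manifold $P$ of dimension $n\ge 2$, set $W=P\times\PP^1$
and let $X_P\subset W$ be a general member of $|-K_W|$. The factor $\PP^1$
simplifies the computation of the fundamental group, cf.\ \cite{BK} for general
toric hypersurfaces.

\begin{lemma}\label{lem-CY}
The variety $X=X_P$ is a Calabi--Yau manifold of dimension $n$.
\end{lemma}
\begin{proof}
The system $|-K_W|$ is free. By Bertini's theorem, $X$ is smooth and transverse
to all torus orbits, and $\omega_X\cong\shO_X$ by adjunction. We have
$H^q(W,\shO_W)=0$ for $q>0$ and $H^q(W,\omega_W)=0$ for $q\le n$. Hence the
sequence
\begin{equation}\label{eq-ideal}
0\to\omega_W\to\shO_W\to\shO_X\to 0
\end{equation}
shows that $X$ is connected and that $H^q(X,\shO_X)=0$ for $0<q<n$.

Let $T\subset W$ be the open torus. Since $-K_W$ is big, its polytope has full
dimension, so the anticanonical morphism has finite fibers on $T$. We use the
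following form of the Lefschetz theorem \cite[Part~II, \S\S1.1--1.2]{GM}: if a
smooth connected variety of dimension at least three maps to a projective space
with finite fibers, then the inclusion of the preimage of a general hyperplane
induces an isomorphism on $\pi_1$. Thus $\pi_1(X\cap T)=\pi_1(T)$ is the
cocharacter lattice of $T$. It surjects onto $\pi_1(X)$ because $X\cap T$ is a
dense Zariski open subset of the smooth variety $X$.

An invariant prime divisor $D\subset W$ has the form $D'\times\PP^1$ or
$P\times\{\mathrm{pt}\}$. In both cases it contains a curve on which $-K_W$ has
positive degree, so $D$ meets $X$. By transversality, $X$ meets the open orbit of
$D$, and does so transversely. A small loop in $X\cap T$ around $X\cap D$ is
contractible in $X$ and represents the primitive generator of the ray of $D$.
These generators span the cocharacter lattice because $W$ is smooth and complete.
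Hence $\pi_1(X)=1$.
\end{proof}

\begin{lemma}\label{lem-RR}
Suppose that $P$ carries $Q$, and write $E_Q(k)=\sum_j e_jk^j$. Then $X=X_P$ has
\begin{enumerate}
\item a globally generated line bundle $L$ with
$\chi(X,kL)=E_Q(k)+(-1)^nE_Q(-k)$,
\item an ample line bundle $L'$ such that $\Td_{n-j}(X)\cdot (L')^{j}$ is nonzero
of the same sign as $e_j$ for all $j\equiv n \bmod 2$ with $e_j\neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ denote the nef line bundle on $P$ given by the assumption, as well as its
pullbacks to $W$ and $X$. By \eqref{eq-ideal} and Serre duality on $W$,
$$\chi(X,kL)=\chi(W,kL)-\chi(W,K_W+kL)=E_Q(k)-(-1)^{n+1}E_Q(-k).$$
This is (1). Comparing coefficients with the Riemann--Roch formula gives
$$\Td_{n-j}(X)\cdot L^j=2\cdot j!\cdot e_j\qquad\hbox{for } j\equiv n \bmod 2 .$$
Let $A$ be the restriction to $X$ of an ample line bundle on $W$. Then $L'=qL+A$
is ample for $q\ge 0$, and $q^{-j}\Td_{n-j}(X)\cdot(L')^j$ tends to
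$\Td_{n-j}(X)\cdot L^j$ as $q\to\infty$. So (2) holds for large $q$.
\end{proof}

\section{Chimney Polytopes and Their Fans}\label{sec-chimney}
A subdivision of a polytope is \emph{regular} if its maximal cells are the
domains of linearity of a convex piecewise affine function. A lattice simplex is
\emph{unimodular} if its vertices form an affine basis for the lattice points in
its affine span. We call a triangulation of a lattice polytope \emph{good} if it
is regular and consists of unimodular simplices.

The next lemma is the chimney construction of \cite{DHZ}, see also
\cite[\S2]{HPPS}. We need a version in which floor and roof are piecewise affine
and in which further walls can be prescribed, so we include the proof.

\begin{lemma}\label{lem-chimney}
Let $\Pi\subset\RR^d$ be a lattice polytope of dimension $d$ with a good
triangulation $\shT$. Let $\ell_-\le\ell_+$ be functions on $\Pi$ that are
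integral affine on each simplex of $\shT$, and assume that
$$\Pi'=\{(p,z)\in\Pi\times\RR\mid \ell_-(p)\le z\le\ell_+(p)\}$$
is convex of dimension $d+1$. For $\tau\in\shT$, let $\Pi'_\tau$ be the part of
$\Pi'$ above $\tau$. Let $\gamma$ be a convex piecewise affine function on $\Pi'$
whose domains of linearity in each $\Pi'_\tau$ are lattice polytopes, for
instance $\gamma=0$. Then $\Pi'$ is a lattice polytope, and it has a good
triangulation such that each simplex lies in some $\Pi'_\tau$ and $\gamma$ is
affine on each simplex.
\end{lemma}
\begin{proof}
The vertices of $\Pi'_\tau$ are the points $(v,\ell_\pm(v))$ for $v$ a vertex of
$\tau$. Hence $\Pi'_\tau$ and $\Pi'$ are lattice polytopes. Let $\omega$ be a
convex function that defines $\shT$. The convex function
$\omega(p)+\gamma(p,z)$ defines a regular subdivision of $\Pi'$. Its maximal
cells are the domains of linearity of $\gamma$ in the various $\Pi'_\tau$, so
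they are lattice polytopes. By pulling the lattice points of $\Pi'$ one after the
other, we refine this subdivision to a regular triangulation whose vertices are
all the lattice points of $\Pi'$ \cite[\S2.1]{HPPS}.

Let $\sigma\subset\Pi'_\tau$ be one of its maximal simplices. The only lattice
points of $\tau$ are its $d+1$ vertices. So the $d+2$ vertices of $\sigma$ lie
above these, and each vertex of $\tau$ occurs because $\sigma$ has full
dimension. Exactly two vertices of $\sigma$ therefore lie above the same point.
They differ by $(0,\pm1)$, since no lattice point lies in the interior of an
edge. As $\tau$ is unimodular, so is $\sigma$.
\end{proof}

We now pass from triangulations to toric varieties. Let
$\pr:N_\RR\times\RR^t\to N_\RR$ denote the projection.

\begin{proposition}\label{prop-fan}
Let $Q\subset M_\RR$ and $\Delta\subset N_\RR\times\RR^t$ be lattice polytopes of
full dimension, and let $o\in\{0\}\times\ZZ^t$. Assume that
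\begin{enumerate}
\item $\Delta$ is defined by finitely many inequalities $f\ge 0$ with $f$
integral affine and $f(o)=1$,
\item $\Delta$ has a good triangulation such that $h_Q\circ\pr$ is affine on each
simplex.
\end{enumerate}
Then $Q$ is carried by a toric weak Fano manifold of dimension $\dim\Delta$.
\end{proposition}
\begin{proof}
We translate so that $o$ is the origin. This does not change $h_Q\circ\pr$. Let
$\Sigma$ be the complete fan of cones over the simplices in $\partial\Delta$, and
let $P$ be its toric variety. By (1), every facet of $\Delta$ has lattice
distance one from the origin. The vertices of a unimodular simplex of maximal
dimension in a facet therefore form a basis of $N\times\ZZ^t$. So $P$ is smooth.

Let $\varphi$ be the positively homogeneous function that equals $1$ on
$\partial\Delta$. It is convex, it is linear on the cones of $\Sigma$, and it has
the value $1$ on the primitive generator of every ray. Hence $-K_P$ is nef.

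Let $\omega$ be a convex function that defines the triangulation, and let
$\tilde\omega$ be the positively homogeneous extension of
$\omega|_{\partial\Delta}$. It is linear on the cones of $\Sigma$. Consider two
maximal cones that share a wall. If they lie over the same facet of $\Delta$,
then $\tilde\omega$ is strictly convex across the wall and $\varphi$ is linear.
If they lie over different facets, then $\varphi$ is strictly convex across the
wall. So $\tilde\omega+C\varphi$ is strictly convex on $\Sigma$ for $C\gg0$, and
$P$ is projective.

Finally, by (2), on each maximal simplex of the triangulation $h_Q\circ\pr$
agrees with $\langle m,\pr(\cdot)\rangle$ for a vertex $m$ of $Q$. By homogeneity
it does so on the cone over each face of this simplex. Thus $h_Q\circ\pr$ is
convex and is integral linear on the cones of $\Sigma$. It defines the nef
divisor
$$L=\sum_\rho h_Q(\pr(v_\rho))\,D_\rho ,$$
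where $\rho$ runs over the rays of $\Sigma$, with primitive generator $v_\rho$
and invariant divisor $D_\rho$. The polytope of $L$ is $(-Q)\times\{0\}$.
Therefore $\chi(P,kL)=h^0(P,kL)=E_Q(k)$ for $k\ge0$, and the two outer terms are
polynomials in $k$.
\end{proof}

\section{Thin Tetrahedra}\label{sec-tetrahedra}
For a positive integer $s$, consider the tetrahedron
$$Q_s=\conv\{(s,0,0),\ (-s,0,0),\ (0,s,1),\ (0,-s,1)\}\subset\RR^3$$
and write $E_s$ for its Ehrhart polynomial. Like Reeve's tetrahedra, $Q_s$ has
width one and few lattice points compared with its volume.

\begin{lemma}\label{lem-ehrhart}
We have
$$E_s(k)=\tfrac23s^2\,k^3+2s\,k^2+\left(1+2s-\tfrac23s^2\right)k+1 .$$
In particular, $E_4(k)=\frac{32}3k^3+8k^2-\frac53k+1$.
\end{lemma}
\begin{proof}
The slice of $kQ_s$ at height $j$ is the rectangle
$[-s(k-j),s(k-j)]\times[-sj,sj]$. Hence
$$E_s(k)=\sum_{j=0}^k\big(2s(k-j)+1\big)(2sj+1)
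=4s^2\,\frac{k^3-k}{6}+2sk(k+1)+(k+1).\qedhere$$
\end{proof}

\begin{proposition}\label{prop-tetra}
For every $t\ge1$ there is a toric weak Fano manifold $P_t$ of dimension $t+3$
that carries $Q_s$ for $s=2^t$.
\end{proposition}
\begin{proof}
We use coordinates $(u_1,u_2,z)$ on $N_\RR=\RR^3$ and $x_1,\dots,x_t$ on $\RR^t$.
The support function of $Q_s$ is
$$h=\max\{\,s|u_1|,\ s|u_2|+z\,\}.$$
Set $w(x)=s-x_1-2x_2-\dots-2^{t-1}x_t$ and
$$\Delta=\big\{(u_1,u_2,z,x)\ \big|\ x_1,\dots,x_t\ge0,\quad
2s|u_1|-w(x)\le z\le w(x)-2s|u_2|\big\}.$$
We verify the assumptions of Proposition~\ref{prop-fan} for
$o=(0,0,0,1,\dots,1)$. The set $\Delta$ is defined by the nonnegativity of the
integral affine functions
$$x_1,\ \dots,\ x_t,\qquad w+z\pm2su_1,\qquad w-z\pm 2su_2 .$$
Each of them has the value $1$ at $o$, because $w(1,\dots,1)=2^t-(2^t-1)=1$. This
is condition (1).

To see that $\Delta$ is a lattice polytope that satisfies (2), we build it one
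coordinate at a time. Write $|u|=|u_1|+|u_2|$. For $1\le i\le t+1$, let
$$\Pi_i=\Big\{(u_1,u_2,x_i,\dots,x_t)\ \Big|\ x_i,\dots,x_t\ge 0,\quad
s|u|+\sum_{j\ge i}2^{j-1}x_j\le s\Big\}.$$
We claim that $\Pi_i$ is a lattice polytope with a good triangulation such that
$|u_1|$ and $|u_2|$ are linear on each simplex. The polytope $\Pi_{t+1}$ is the
square $|u|\le1$, and the four quadrants give such a triangulation. For $i\le t$,
the polytope $\Pi_i$ is given over $\Pi_{i+1}$ by
$$0\ \le\ x_i\ \le\ 2^{t+1-i}\,(1-|u|)-\sum_{j>i}2^{j-i}x_j .$$
By descending induction, the upper bound is integral affine on each simplex of
$\Pi_{i+1}$. So Lemma~\ref{lem-chimney} with $\gamma=0$ proves the claim.

Now set $\ell_-=2s|u_1|-w$ and $\ell_+=w-2s|u_2|$. The inequality
$\ell_-\le\ell_+$ is equivalent to $s|u|\le w$. Hence $\Delta$ is given over
$\Pi_1$ by $\ell_-\le z\le\ell_+$. Over a simplex $\tau$ of $\Pi_1$, the function
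$h$ breaks exactly along $z=\ell_0$, where
$$\ell_0=s|u_1|-s|u_2|=\tfrac12(\ell_-+\ell_+).$$
The three functions $\ell_-\le\ell_0\le\ell_+$ are integral affine on $\tau$. So
the domains of linearity of $h$ over $\tau$ are lattice polytopes.
Lemma~\ref{lem-chimney} with $\gamma=h$ gives condition (2).
\end{proof}

\begin{remark}
The fivefold $P_2$ itself has a nef line bundle $L$ with
$\Td_4(P_2)\cdot L=-\frac53$. So $\Td_4$ is not fakely effective on weak Fano
manifolds either.
\end{remark}

\begin{example}
Let $s=2^t$ with $t\ge2$, and let $n\ge t+3$ be odd. Lemma~\ref{lem-RR} applied
to $P_t\times(\PP^1)^{n-t-3}$ gives a Calabi--Yau manifold $X$ with a globally
generated line bundle $L$ such that
$$\chi(X,kL)=\tfrac43s^2\,(k^3-k)+(4s+2)\,k .$$
The case $t=2$, $n=5$ is Example~\ref{ex-fivefold}. This polynomial is negative
for all real $k>0$ with $k^2<1-3(2s+1)/(2s^2)$. As $t$ grows, it is thus negative
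on almost the whole interval $(0,1)$.
\end{example}

\section{The Signs of the Todd Classes}\label{sec-signs}
We move the negative coefficient of $E_s$ to higher degrees by taking products
with cubes, as was done for Reeve's tetrahedra in \cite{HHTY}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P=P_2\times(\PP^1)^{n-5}$ and $X=X_P$. By Lemma~\ref{lem-CY}, $X$ is a
Calabi--Yau manifold of dimension $n$. Given $i$ with $4\le 2i<n$, set $j=n-2i$,
so that $0\le j-1\le n-5$. By Proposition~\ref{prop-tetra} and
Example~\ref{ex-products}, $P$ carries $Q_4\times[0,\lambda]^{j-1}$ for every
positive integer $\lambda$. The Ehrhart polynomial of this polytope is
$E_4(k)(1+\lambda k)^{j-1}$. By Lemma~\ref{lem-ehrhart}, its coefficient of $k^j$
is a polynomial in $\lambda$ with leading term $-\frac53\lambda^{j-1}$. This is
negative for large $\lambda$, and Lemma~\ref{lem-RR}\,(2) provides the ample line
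bundle.
\end{proof}

For a larger tetrahedron, a single cube works for a whole range of degrees.

\begin{lemma}\label{lem-block}
Let $m\ge0$ and $s\ge 2m+6$. The coefficient of $k^j$ in $E_s(k)(1+2mk)^m$ is
negative for $1\le j\le m+1$ and positive for $j\in\{0,m+2,m+3\}$.
\end{lemma}
\begin{proof}
For $m=0$ this follows from Lemma~\ref{lem-ehrhart}, so let $m\ge1$. Write
$(1+2mk)^m=\sum_j g_jk^j$, with $g_j=0$ unless $0\le j\le m$. For $1\le j\le m$
we have
$$2\ \le\ \frac{g_j}{g_{j-1}}=\frac{2m(m-j+1)}{j}\ \le\ 2m^2 .$$
The coefficient in question is
$$e_j=g_j+\left(1+2s-\tfrac23s^2\right)g_{j-1}+2s\,g_{j-2}+\tfrac23s^2\,g_{j-3}.$$
It is positive for $j\in\{0,m+2,m+3\}$, because then $g_{j-1}=0$ and the other
terms do not all vanish. For $1\le j\le m+1$ we have $g_{j-1}>0$ and
$$\frac{e_j}{g_{j-1}}\ \le\ 2m^2+\left(1+2s-\tfrac23s^2\right)+s+\tfrac16s^2
\ =\ 2m^2+1-\tfrac12s(s-6).$$
This is negative since $\frac12s(s-6)\ge 2m^2+6m$.
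\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-many}]
Set $t=\lceil\log_2n\rceil+1$, $s=2^t$ and $m=n-t-3$. For $n\ge8$ we have
$m\ge1$, and $s\ge2n\ge2m+6$. The toric weak Fano manifold
$P=P_t\times(\PP^1)^m$ has dimension $n$ and carries $Q_s\times[0,2m]^m$. By
Lemmas~\ref{lem-block} and~\ref{lem-RR}, there is an ample line bundle $L$ on
$X=X_P$ with $\Td_{n-j}(X)\cdot L^j<0$ for all $j\equiv n\bmod 2$ in the range
$1\le j\le m+1$. In terms of $2i=n-j$, this range is $t+2\le 2i<n$.
\end{proof}

\section{Arbitrary Lattice Polytopes}\label{sec-universal}
For a general polytope we have no explicit triangulation to start from. We use
instead the combinatorial theorem behind semistable reduction.

\begin{theorem}[Knudsen--Mumford--Waterman, {\cite[Chapter~III, Theorem~4.1]{KKMS}}]
\label{thm-KMW}
Let $\mathcal C$ be a subdivision of a lattice polytope $\Pi$ into lattice
polytopes. Then there are an integer $\nu\ge1$, a triangulation of $\nu\Pi$ into
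unimodular simplices that refines $\nu\mathcal C$, and a continuous function
$\omega$ on $\nu\Pi$ with the following property. On each cell of
$\nu\mathcal C$, the function $\omega$ is convex and piecewise affine, and its
domains of linearity are the simplices of the triangulation.
\end{theorem}

\begin{proposition}\label{prop-all}
Every lattice polytope $Q$ is carried by a toric weak Fano manifold.
\end{proposition}
\begin{proof}
We may assume that $Q\subset M_\RR$ has full dimension and is not a point. Choose
an integer $q\ge1$ and a lattice point $m_0$ in the interior of $qQ$. Then
$\psi=q\,h_Q-\langle m_0,\cdot\rangle$ is a maximum of finitely many integral
linear functions $\psi_a$. It is positive away from the origin and has the same
domains of linearity as $h_Q$. These domains subdivide $\{\psi\le1\}$ into
rational polytopes.

We clear denominators and apply Theorem~\ref{thm-KMW}. This gives an integer
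$s\ge1$ and a triangulation of the lattice polytope $\{\psi\le s\}$ into
unimodular simplices on each of which $\psi$ is linear. The triangulation is
regular, because it is defined by the function $\omega+C\psi$, which is convex
for $C\gg0$.

For $0\le t\le s-1$, set
$$\Delta_t=\{(v,x)\in N_\RR\times\RR^t\mid x_1,\dots,x_t\ge0,\quad
\psi(v)+x_1+\dots+x_t\le s\}.$$
For $t\ge1$, the polytope $\Delta_t$ is given over $\Delta_{t-1}$ by
$0\le x_t\le s-\psi-x_1-\dots-x_{t-1}$. By induction and
Lemma~\ref{lem-chimney}, each $\Delta_t$ is a lattice polytope with a good
triangulation such that $\psi\circ\pr$, and hence $h_Q\circ\pr$, is linear on
each simplex. The polytope $\Delta_{s-1}$ is defined by the nonnegativity of the
functions $x_i$ and $s-\psi_a-x_1-\dots-x_{s-1}$. They all have the value $1$ at
$o=(0,(1,\dots,1))$. So Proposition~\ref{prop-fan} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
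By Proposition~\ref{prop-all} and Example~\ref{ex-products}, for every large $n$
the polytope $Q$ is carried by a toric weak Fano manifold of dimension $n$. Now
apply Lemma~\ref{lem-CY} and Lemma~\ref{lem-RR}\,(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-signs}]
Fix the parity of $n$, and with it $j_1,\dots,j_m$. By
Proposition~\ref{prop-all}, Example~\ref{ex-products} and
Lemma~\ref{lem-RR}\,(2), it suffices to find a lattice polytope whose Ehrhart
coefficient in degree $j_a$ is nonzero of sign $\epsilon_a$ for each $a$.

If all coefficients of $E_Q$ in degrees $0,\dots,\dim Q$ are nonzero, we call the
sequence of their signs the \emph{word} of $Q$. It begins and ends with $+$.
Suppose that $Q$ and $Q'$ have words, and let $d=\dim Q$. The Ehrhart polynomial
of $\mu Q\times Q'$ is $E_Q(\mu k)E_{Q'}(k)$. For $\mu\gg0$, its coefficient in
degree $j\le d$ has the sign of the coefficient of $E_Q$ in degree $j$, and its
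coefficient in degree $d+l$ has the sign of the coefficient of $E_{Q'}$ in degree
$l$. So words can be concatenated, identifying the last letter of the first word
with the first letter of the second.

A segment has the word $(+,+)$. By Lemma~\ref{lem-block}, the word
$(+,-,\dots,-,+,+)$ occurs for every positive number of minus signs. Hence every
word occurs that begins with $+$ and in which each maximal run of minus signs is
followed by at least two plus signs.

Define a word in the degrees $0,\dots,j_m+2$ as follows. Put $\epsilon_a$ in
degree $j_a$, put $-$ in degree $j_a+1$ if $a<m$ and
$\epsilon_a=\epsilon_{a+1}=-$, and put $+$ everywhere else. This word begins with
$+$. Each maximal run of minus signs ends in some degree $j_a$ and is followed by
plus signs in the degrees $j_a+1$ and $j_a+2$. So it is the word of a lattice
polytope.
\end{proof}

\end{document}
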